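\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Optimal Spokes and a Sharp Limit on Clamping Loss in Optomechanical Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Any support that holds a mechanical resonator also carries its vibrations to the substrate. Many supports with low clamping loss have been devised, but it has remained unknown how good a support can be. Here we derive, for a linear elastic support of arbitrary shape, a lower bound on the force transmitted at the resonance frequency $\Omega$. It depends only on the support's mass $m$, static stiffness $K$ and transmission zeros. Without zeros the attenuation exponent is at most $0.6627\,\Omega\sqrt{m/K}$. Beaded spokes reach this value, which is $\pi/2$ times that of the best quarter-wave stack. We also prove a lower bound on the clamping-limited $Q$-factor that requires no symmetry, periodicity or model of the substrate. Evaluated in beam theory, it gives $10^{12}$ for a 26 MHz toroid whose spokes are one eighth of an acoustic wavelength long. All results are analytical.
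\end{abstract}

\maketitle
\noindent
Quantum control of mechanical motion by light requires resonators that are well isolated from their surroundings\cite{RMP}. Anetsberger \textit{et al.}\cite{Anetsberger} showed that spokes can isolate the radial breathing mode (RBM) of a silica microtoroid without harming its optical finesse, a design that later enabled quantum-coherent coupling\cite{Verhagen}. They measured $Q=80{,}000$ at 38 MHz and bounded the clamping loss by $1/140{,}000$. Their spokes were selected with a simulated figure of merit $D$, which exceeded $10^6$ for the best geometries. However, $D$ carries a fitted prefactor, and it predicted six times less loss than the observed background, a difference they ascribed to asymmetry.

Clamping loss can now be computed accurately for a given geometry and substrate\cite{WilsonRae,Cole}. It has been reduced with quarter-wave supports\cite{Wang}, nested resonators\cite{Weaver} and bound states in the continuum\cite{Chen,Yu}. Shielded pedestals give simulated clamping limits up to $10^9$ for the RBM of a microdisk\cite{Nguyen}. At GHz frequencies, where many periods fit on a chip, phononic shields have given measured $Q$-factors of $5\times10^{10}$\cite{MacCabe} and simulated limits above $10^{12}$\cite{Bozkurt}. Each of these results concerns a particular structure, and general statements are scarce. Causal sum rules\cite{Bode,Norris,Miller} restrict the attenuation averaged over a band, but not at the single frequency that matters to a resonator. One-dimensional scattering estimates\cite{Visser} apply at one frequency, but are not sharp for this problem. Multistage suspensions have been optimized within a chosen architecture\cite{Bonilla}. In the closest earlier work, Karabash\cite{Karabash} proved that the least lossy strings of given mass and length consist of point masses, and determined them at low frequency.\\
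\noindent
Here we find the best possible isolation at given mass and stiffness, up to a constant factor, in the regime of strong attenuation. The limit covers three-dimensional supports of any shape, and is attained by explicit chains. We then show that the isolation of beaded spokes survives asymmetry and disorder, and replace the estimate $D$ by an inequality with no fitted constant. To our knowledge neither bound has been given before.

\section{Results}
\noindent
We consider a resonator of mass $M$ and angular frequency $\Omega$, held by lossless, linear elastic spokes. The clamping-limited quality factor is $Q_\mathrm{cl}=\Omega E_\mathrm{mech}/P$, where $E_\mathrm{mech}$ is the stored energy and $P$ the power delivered to the mount in steady oscillation. We first establish what no spoke can exceed, and then what can be guaranteed.

\subsection{Limit on the transmitted force}
Let the two end faces of a spoke be displaced rigidly along a fixed direction, which for the RBM is radial. The forces along this direction are given by a $2\times2$ dynamic stiffness matrix $H(\omega)$. If $m$ is the mass of the spoke and $K=-H_{12}(0)$ its static stiffness, we define
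\begin{equation}
T=|H_{12}(\Omega)|/K,\qquad x=\Omega\sqrt{m/K}.
\end{equation}
A spoke ending on a stiff anchor of dynamic compliance $\chi$ causes a loss $K^2T^2\,\mathrm{Im}\chi/M\Omega^2$ in this channel. The task is therefore to minimize the transmissibility $T$ at given $x$.

A tuned antiresonance makes $T$ vanish, so any limit must account for transmission zeros. By these we mean the complex zeros $\omega_n$ of the spoke's transmission coefficient, equation (\ref{eq:t}), counted with multiplicity and with $\mathrm{Re}\,\omega_n>0$. Our first result (see methods) is that every spoke obeys, for every $0<\epsilon<1$,
\begin{equation}
T\ \ge\ \frac{x}{2}\,e^{-\Theta_\epsilon},\qquad
\Theta_\epsilon=\Lambda_\epsilon x+\sum_n G_\epsilon(\Omega/\omega_n).
\label{eq:limit}
\end{equation}
The number $\Lambda_\epsilon$ and the function $G_\epsilon\ge0$ are explicit and do not depend on the spoke. Only zeros inside the disc with diameter $[0,\Omega/\epsilon]$ contribute, so the sum is finite. For example, $\Lambda_{0.1}<0.70$. A body of any shape and composition with no zero of modulus below $10\,\Omega$ thus has $T\ge(x/2)e^{-0.70x}$.

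If the total number of zeros is finite we may let $\epsilon\to0$. Let $\vartheta=1.19968$ solve $\vartheta\tanh\vartheta=1$, and put $a=\sinh\vartheta=1.50888$ and $b=\cosh\vartheta=1.81017$. Then
\begin{align}
\Lambda_0&=1/a=0.66274,\label{eq:L0}\\
G_0(s)&=\max\Big\{0,\ \ln\Big|\frac{y+a}{y-a}\Big|-\frac{2\,\mathrm{Re}\,y}{a}\Big\},
\label{eq:G0}
\end{align}
where $y=\sqrt{b^2-s^2}$ is the principal root. A rod in longitudinal motion has no zeros, whatever its profile of width and material, because its transfer matrix is an entire function of frequency. Hence all such rods obey $T\ge(x/2)e^{-\Lambda_0x}$, whereas estimates of the type in \cite{Visser} give the exponent $x$. Equation (\ref{eq:G0}) also quantifies what fine tuning can add. A real zero that misses $\Omega$ by a small fraction $\delta$ lowers the bound by a factor $2a^2e^{-2}/\delta=0.62/\delta$.

\subsection{Spokes that attain the limit}
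Both terms of $\Theta_0$ are sharp. To see this, choose an impedance $Z$ and measure masses in units of $Z/\Omega$ and compliances in units of $1/\Omega Z$. Choose frequencies $\omega_j>\Omega/b$, different from $\Omega$, and put $y_j=(b^2-\Omega^2/\omega_j^2)^{1/2}$. Section $j$ of the spoke consists of two springs in series, each of compliance $y_j$. Their junction carries a side resonator of mass $2y_j$ tuned to $\omega_j$. For $\omega_j=\infty$ this is a rigidly attached bead, which produces no zero. These sections are the mechanical form of Zobel's wave filters\cite{Zobel}, with the cutoff placed at $\Omega/b$.

At frequency $\Omega$ the side resonator acts as a mass $2y/(y^2-a^2)$. Multiplying the three elementary matrices gives the transfer matrix for displacement and force,
\begin{equation}
\frac{-1}{y^2-a^2}\begin{pmatrix}y^2+a^2&2ya^2\\ 2y&y^2+a^2\end{pmatrix}.
\end{equation}
Its eigenvalues are $-[(y+a)/(y-a)]^{\pm1}$. Its eigenvectors $(\pm a,1)$ are the same for all sections, so the exponents add. The total mass and total compliance both equal $\sum_j2y_j$, which is therefore $x$. By equation (\ref{eq:G0}),
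\begin{equation*}
\sum_j\ln\Big|\frac{y_j+a}{y_j-a}\Big|=\frac{x}{a}+\sum_jG_0(\Omega/\omega_j)=\Theta_0 .
\end{equation*}
The upper right entry of the product matrix has modulus $a\sinh\Theta_0=1/|H_{12}|$. Since $K=1/x$ in these units,
\begin{equation}
T=\frac{\Lambda_0\,x}{\sinh\Theta_0}.
\label{eq:attain}
\end{equation}
This exceeds the limit (\ref{eq:limit}) only by the factor $2.65/(1-e^{-2\Theta_0})$, however long the chain. No support with the same mass, stiffness and zeros can improve on it by more than this factor.

A chain of $N$ plain beads has $x=2Nb$, and each bead attenuates the amplitude by $e^{2\vartheta}=11.0$. For intermediate $x$ the surplus mass can be left on the anchor, at a cost of at most this factor. The optimum among supports without zeros is thus $T=x\,e^{-\Lambda_0x+O(1)}$.

Quarter-wave stacks fall exponentially short of it. A stack of $n$ periods with impedance ratio $e^{2v}$ has exponent $2nv$ and $x=n\pi\cosh v$. As the maximum of $v/\cosh v$ is $\Lambda_0$, its exponent is at most $(2/\pi)\Lambda_0x=0.422\,x$. To exponential accuracy, beads raise the loss suppression of the best stack to the power $\pi/2$. The difference already matters for short spokes. Seven quarter-wave sections with ratio $r=11$ and soft ends have $x=19.8$ and $T=\frac{\pi}{2}(4+3/r)/r^3=5.0\times10^{-3}$. Five beads have $x=18.1$ and $T=1.5\times10^{-4}$. At equal stiffness the beaded spoke is lighter and loses a thousand times less.

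\subsection{Guaranteed quality factor}
Real spokes are unequal and convert radial motion into bending and torsion, and the mount is poorly known. The following bound includes these effects in full three-dimensional elasticity.

Cut the support into $N$ consecutive cells by surfaces $0,\dots,N$, with surface 0 at the resonator and surface $N$ at the mount. For beaded spokes, cell $j$ contains the $j$th bead of every spoke together with the adjoining half-necks. Impose arbitrary displacement patterns $u$ and $v$ on the resonator side and mount side of a cell. Let $w$ be the resulting field at frequency $\Omega$, which we assume is not an eigenfrequency of the clamped cell. With stress $\sigma$, strain $\varepsilon$ and density $\rho$, the dynamic stiffness operators of the cell are defined by
\begin{multline}
\int\big(\varepsilon^*\!:\!\sigma-\rho\Omega^2|w|^2\big)dV\\
=\langle u,A_ju\rangle+2\,\mathrm{Re}\langle v,B_ju\rangle+\langle v,C_jv\rangle .
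\label{eq:form}
\end{multline}
We require this form to be positive definite, so that $A_j,C_j>0$ and
\begin{equation}
|\langle v,B_ju\rangle|^2\le\eta_j^2\,\langle u,A_ju\rangle\langle v,C_jv\rangle
\label{eq:eta}
\end{equation}
for some $\eta_j<1$. By the Wittrick--Williams count\cite{WW}, positivity means that the cell has as many modes up to $\Omega$ with its cuts clamped as with them free.

Of the mount (hub, pillar, chip and holder) we require only one of two properties. Let $F$ be the traction applied to it and $v$ its displacement. Either its reactance is spring-like, $\mathrm{Re}\langle v,F\rangle\ge0$, with arbitrary damping. Or it is at least four times stiffer than the last cell, $\langle v,C_Nv\rangle\le\frac1{16}\langle F,C_N^{-1}F\rangle$, with arbitrary phase. This excludes only a mount that is both soft and mass-like, as happens just above a sharp resonance of the mount itself. Our second result (see methods) is
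\begin{equation}
Q_\mathrm{cl}\ \ge\ \frac{1}{2p}\prod_{j=1}^Ng_j,\qquad g_j=4\big(\eta_j^{-2}-1\big).
\label{eq:Q}
\end{equation}
Here $p=\langle u_0,A_1u_0\rangle/2E_\mathrm{mech}$, and $u_0$ is the displacement on surface 0. Each $g_j$ is a property of one lossless cell, and the cells need not resemble each other.

For rigid beads and light necks the gains follow in closed form. Suppose that each bead, when held by either one of its half-necks alone, has all six eigenfrequencies at most $\Omega/\sqrt\xi$, with $\xi>2$. Then, whatever the shapes and misalignments,
\begin{equation}
g_j\ge4\xi(\xi-2).
\label{eq:g}
\end{equation}
The optimal chain has $\xi=2b^2=6.55$, which gives $g_j\ge119$. The exact power attenuation per bead of the ideal one-dimensional chain is $e^{4\vartheta}=121$. Covering all six channels and giving up periodicity thus costs less than 2\% per bead.

\subsection{Beaded spokes for a microtoroid}
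As an example we take a silica toroid ($E=73$ GPa, $\rho=2200\,\mathrm{kg/m^3}$) with major radius $35\,\mu$m, the radius considered in \cite{Anetsberger}, and minor radius $2.5\,\mu$m. As a thin ring it has $\Omega/2\pi=26$ MHz and $M=9.5$ ng. Four spokes of length $28\,\mu$m join it to a hub of radius $4.5\,\mu$m. The longitudinal wavelength is $220\,\mu$m, so not even one straight quarter-wave section would fit.

Each spoke carries five beads, $3.6\,\mu$m long, $7\,\mu$m wide and $2\,\mu$m thick. Each bead has at mid-height two half-necks, $1\,\mu$m long and 80 nm square, of axial stiffness 467 N/m. The axial frequency is the highest of the six and gives $\xi=6.43$ (see methods). Then $g_j\ge113$ and $p\le0.009$, and equation (\ref{eq:Q}) yields
\begin{equation}
Q_\mathrm{cl}\ge1\times10^{12}.
\end{equation}
This uses no cancellation between the spokes and holds even for a mount that absorbs as strongly as possible. If errors stiffen the necks independently by up to 25\%, then $\xi\ge5.1$ and $p\le0.0125$, and still $Q_\mathrm{cl}\ge4\times10^{10}$. Both values exceed the predictions for nominal geometries in \cite{Anetsberger} and \cite{Nguyen}.

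\section{Discussion}
\noindent
We have determined how strongly a support of given mass and stiffness can isolate a resonator. Chains of masses and springs are old devices. What is new is the proof that, suitably proportioned, they cannot be beaten by more than a constant factor unless transmission zeros are added, together with the exact worth of each zero. Equation (\ref{eq:Q}) turns their isolation into a guarantee against asymmetry, the suspected source of residual clamping loss in the original spoke resonators. Both bounds apply equally to the tethers of membranes, beams and acoustic resonators.

The scope of these results is limited in several ways. No device has been built or simulated. Equations (\ref{eq:limit}) and (\ref{eq:Q}) are exact in linear elasticity, but equation (\ref{eq:attain}) refers to lumped elements, and the toroid figures rest on beam theory. Equation (\ref{eq:limit}) concerns the force per unit motion of the attachment point, so attaching the spokes at a node or cancelling their forces by symmetry gives a separate factor. The example requires two layer thicknesses, and it is soft out of plane, about $1.5\times10^{-3}$ N/m, which would make coupling to a fibre taper delicate. Finally, material loss is unaffected. The total $Q$ of a silica toroid would remain at its intrinsic value, and the gain becomes useful in crystalline or tensioned resonators\cite{MacCabe,Beccari}, where that value is far higher.

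\section{Methods}
\subsection{The spoke as a two-port}
We use the time dependence $e^{-i\omega t}$. Expanding the motion in the two static deformations and the clamped modes, of frequencies $\nu_k$, gives
\begin{equation*}
H=K\begin{pmatrix}1&-1\\-1&1\end{pmatrix}-\omega^2\mathcal M-\omega^4\sum_k\frac{c_kc_k^{\mathsf T}}{\nu_k^2-\omega^2}.
\end{equation*}
Here $\mathcal M$ is the mass matrix of the static deformations, and the real vectors $c_k$ are their overlaps with the modes. The two static deformations add up to a rigid translation, so the entries of $\mathcal M$ add up to $m$.

Terminate both ends with dashpots $Z=\sqrt{mK}$. The scattering matrix is $S=2Z(Z+iH/\omega)^{-1}-1$. It is meromorphic and symmetric, and unitary for real $\omega$. It is a contraction for $\mathrm{Im}\,\omega>0$, where the impedance $iH/\omega$ has a non-negative Hermitian part. Its off-diagonal entry is
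\begin{equation}
t(\omega)=\frac{2i\omega ZH_{12}}{\det(H-i\omega Z)}.
\label{eq:t}
\end{equation}
Thus $|t|\le1$ in the upper half-plane, and $t(-\bar\omega)=\overline{t(\omega)}$. We need three further properties.

First, $H$ has real eigenvalues for real $\omega$, so the denominator has modulus at least $\omega^2Z^2$. Therefore
\begin{equation}
T\ge\tfrac12\,x\,|t(\Omega)|.
\label{eq:Tt}
\end{equation}
Second, $\det H=-Km\omega^2+O(\omega^4)$ and $\mathrm{tr}\,H=2K+O(\omega^2)$, which give
\begin{equation}
t=1+ix\,\omega/\Omega+O(\omega^2).
\label{eq:low}
\end{equation}
Third, $S^{-1}=S^\dagger$ implies $t=-\bar t\det S$ on the real axis. By analytic continuation $t(\omega)=-\overline{t(\bar\omega)}\det S(\omega)$, so that
\begin{equation}
|t(\bar\omega)|\ge|t(\omega)|\quad\text{for }\mathrm{Im}\,\omega>0.
\label{eq:refl}
\end{equation}

\subsection{Construction of $\Lambda_\epsilon$ and $G_\epsilon$}
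The following function generalizes an extremal function of Eremenko and Yuditskii\cite{EY}. They found the case $\epsilon=0$, and the constant $a$, in a different problem on the density of zeros of entire functions.

For $\beta>1$ consider the principal value
\begin{equation*}
I(\beta)=\mathrm{p.v.}\!\int_\epsilon^\beta\frac{\sqrt{(\beta^2-s^2)(s^2-\epsilon^2)}}{1-s^2}\,ds .
\end{equation*}
The integrand of $I/\sqrt{\beta^2-1}$ decreases with $\beta$ on both sides of $s=1$. Moreover $I>0$ as $\beta\to1$, and $I<0$ for large $\beta$ by equation (\ref{eq:I}) below. So $I$ has a single root, which we now call $\beta$. For $\mathrm{Im}\,s\ge0$ define
\begin{align*}
\Lambda_\epsilon&=[(\beta^2-1)(1-\epsilon^2)]^{-1/2},\\
f(s)&=\frac{\sqrt{(s^2-\beta^2)(s^2-\epsilon^2)}}{s^2-1},\qquad f(\infty)=1,\\
W(s)&=-2\Lambda_\epsilon\,\mathrm{Im}\int_0^sf(s')\,ds' .
\end{align*}
Extend $W$ by $W(\bar s)=W(s)$, and put $G_\epsilon=\max(W,0)$. The function $W$ is even, and its vertical derivative in the upper half-plane is $-2\Lambda_\epsilon\mathrm{Re}f$. It has four properties.

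(i) For real $s$ with $|s|<\epsilon$ or $|s|>\beta$, $f$ is positive. Together with $I=0$, this shows that $W=0$ there and $W<0$ just off the axis.

(ii) For real $s$ with $\epsilon<|s|<\beta$, $f$ is imaginary. So $W$ is harmonic across these intervals except at $\pm1$, where the choice of $\Lambda_\epsilon$ gives $W=-\ln|s\mp1|+O(1)$. Along each interval $W$ rises from 0 to $\infty$ and falls back to 0, and is therefore positive.

(iii) In the half-strip $|\mathrm{Re}\,s|\le\epsilon$, $\mathrm{Im}\,s>0$, we have $f=\sqrt{\beta^2-s^2}\sqrt{\epsilon^2-s^2}/(1-s^2)$ with principal roots. The three quadratics lie in the same closed quadrant of the right half-plane. Hence $\mathrm{Re}f\ge0$, and so $W\le0$ in the strip.

(iv) At infinity $f=1+O(s^{-2})$. With (i), this shows that $W\le0$ for large $|s|$ and that $W+2\Lambda_\epsilon\mathrm{Im}\,s\to0$ in the upper half-plane. The latter function is thus the Poisson integral of its boundary values. For $\mathrm{Im}\,w>0$,
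\begin{equation}
\frac{\mathrm{Im}\,w}{\pi}\int_{-\infty}^{\infty}\frac{G_\epsilon(\tau)\,d\tau}{|\tau-w|^2}=W(w)+2\Lambda_\epsilon\mathrm{Im}\,w .
\label{eq:Poisson}
\end{equation}

The set $U=\{W>0\}$ is therefore bounded and lies in $|\mathrm{Re}\,s|>\epsilon$. The condition $\mathrm{Re}(\Omega/\omega)>\epsilon$ is the disc quoted after equation (\ref{eq:limit}). By the maximum principle $U$ has two components, containing $1$ and $-1$, and $G_\epsilon$ is the Green function of each. Consequently
\begin{equation}
\Delta G_\epsilon=2\pi(\lambda-\delta_1-\delta_{-1}),
\label{eq:lap}
\end{equation}
where $\lambda\ge0$ is the sum of the two harmonic measures on $\partial U$. By (i) and (ii), $\partial U$ meets the real axis in only four points, which carry no weight.

To evaluate $\Lambda_\epsilon$, write $\sqrt{s^2-\epsilon^2}=s\phi(s)$ in $I(\beta)$ and use
\begin{equation*}
\phi(s)=\phi(1)+\frac{\epsilon^2(s^2-1)}{s^2[\phi(s)+\phi(1)]}.
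\end{equation*}
With $a'=\sqrt{\beta^2-1}$ and $b'=\sqrt{\beta^2-\epsilon^2}$, this gives for any $\beta>1$
\begin{equation}
I=\phi(1)\big[b'-a'\,\mathrm{artanh}(a'/b')\big]-\mathcal R,
\label{eq:I}
\end{equation}
where $0\le\mathcal R\le\epsilon^2\beta\ln(\beta/\epsilon)/\phi(1)$. For $\epsilon=0.1$ and $\beta=1.75$ the first term exceeds $0.076$, while $\mathcal R<0.051$. The root thus lies above $1.75$, and $\Lambda_{0.1}<0.70$. For $\epsilon\to0$ and $\beta=\cosh v$, $I$ tends to $\cosh v-v\sinh v$, so the root tends to $b$. The integral defining $W$ then becomes elementary and yields equations (\ref{eq:L0}) and (\ref{eq:G0}).

\subsection{Proof of the limit}
If $t(\Omega)=0$, then $\Theta_\epsilon=\infty$ and there is nothing to prove. Otherwise put $h(s)=-\ln|t(-\Omega/s)|$, so that $h(\pm1)=-\ln|t(\Omega)|$. The function $t(-\Omega/s)$ is meromorphic near the closure of $U$. We apply the Poisson--Jensen formula\cite{Ransford} to both components of $U$ and discard the pole terms, which are negative. Since zeros occur in pairs $\omega_n,-\bar\omega_n$,
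\begin{equation}
2h(1)\le\int h\,d\lambda+2\sum_nG_\epsilon(\Omega/\omega_n).
\label{eq:PJ}
\end{equation}
By equation (\ref{eq:refl}), $h(s)\le h(s_+)$, where $s_+=\mathrm{Re}\,s+i|\mathrm{Im}\,s|$.

In the upper half-plane $t(-\Omega/s)$ is analytic and bounded by one. Its canonical factorization into Blaschke, singular and outer factors\cite{Garnett} states that
\begin{align*}
h(s)&=c\,\mathrm{Im}\,s+\int q(s,w)\,d\mu(w),\\
q(s,w)&=\frac{1}{2\,\mathrm{Im}\,w}\ln\Big|\frac{s-\bar w}{s-w}\Big| .
\end{align*}
Here $c\ge0$, $\mu$ is a positive measure on the closed half-plane, and for real $w$ the kernel is its limit $\mathrm{Im}\,s/|s-w|^2$. As $Y\to\infty$ we have $Yq(iY,w)\to1$, while $Yh(iY)\to x$ by equation (\ref{eq:low}). Hence $c=0$, and by Fatou's lemma $\mu$ has total weight at most $x$.

Now fix $w$ with $\mathrm{Im}\,w>0$. The function $q(s_+,w)$ vanishes at $s=\pm1$. Its Laplacian consists of point charges $-\pi/\mathrm{Im}\,w$ at $w$ and $\bar w$, and a line density $2/|\tau-w|^2$ on the real axis. Green's reciprocity $\int q\,\Delta G_\epsilon=\int G_\epsilon\,\Delta q$, together with equations (\ref{eq:Poisson}) and (\ref{eq:lap}), gives
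\begin{equation*}
\int q(s_+,w)\,d\lambda(s)=2\Lambda_\epsilon+\frac{W(w)-G_\epsilon(w)}{\mathrm{Im}\,w}\le2\Lambda_\epsilon .
\end{equation*}
Fatou's lemma extends the inequality to real $w$. Integrating over $\mu$ we obtain $\int h\,d\lambda\le2\Lambda_\epsilon x$. Equation (\ref{eq:PJ}) then gives $|t(\Omega)|\ge e^{-\Theta_\epsilon}$, and with equation (\ref{eq:Tt}) this proves equation (\ref{eq:limit}).

\subsection{Proof of the bound on $Q_\mathrm{cl}$}
Let $u_j$ be the displacement on surface $j$, and $F_j$ the traction exerted there on the part nearer the mount. Put $z_j=\langle u_j,F_j\rangle$ and $r_j=\mathrm{Re}\,z_j$. Equation (\ref{eq:form}) means that
\begin{equation*}
F_{j-1}=A_ju_{j-1}+B_j^\dagger u_j,\quad -F_j=B_ju_{j-1}+C_ju_j .
\end{equation*}
Write $\alpha_j=\langle u_{j-1},A_ju_{j-1}\rangle$ and $\gamma_j=\langle u_j,C_ju_j\rangle$. Then $\langle u_j,B_ju_{j-1}\rangle=-(\gamma_j+z_j)$, and with equation (\ref{eq:eta}),
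\begin{equation}
z_{j-1}=\alpha_j-\gamma_j-\bar z_j,\qquad|\gamma_j+z_j|^2\le\eta_j^2\alpha_j\gamma_j .
\label{eq:step}
\end{equation}
In particular $\mathrm{Im}\,z_j$ is the same on all surfaces, and $P=\Omega|\mathrm{Im}\,z_j|/2$. We may assume all $\gamma_j>0$, since otherwise $P=0$.

Suppose that $r_j\ge0$. Then $|\gamma_j+z_j|^2$ is at least as large as each of $\gamma_j(\gamma_j+r_j)$, $4\gamma_jr_j$ and $2\gamma_j|\mathrm{Im}\,z_j|$. Inserting these in turn into equation (\ref{eq:step}) gives
\begin{gather}
r_{j-1}\ge(1-\eta_j^2)\alpha_j,\label{eq:r}\\
r_j\le\eta_j^2\alpha_j/4,\qquad|\mathrm{Im}\,z_j|\le\eta_j^2\alpha_j/2 .\nonumber
\end{gather}
It follows that $r_{j-1}\ge g_jr_j\ge0$ and $|\mathrm{Im}\,z_j|\le2r_{j-1}/g_j$.

For a spring-like mount $r_N\ge0$, so $|\mathrm{Im}\,z_N|\le2r_{N-1}/g_N$. For a stiff mount put $\varphi^2=\langle F_N,C_N^{-1}F_N\rangle$. Then $\varphi\le\eta_N\sqrt{\alpha_N}+\sqrt{\gamma_N}$ and $\sqrt{\gamma_N}\le\varphi/4$, so $\varphi\le\frac43\eta_N\sqrt{\alpha_N}$. Hence $|z_N|\le\varphi\sqrt{\gamma_N}\le\frac49\eta_N^2\alpha_N$ and $r_{N-1}\ge\alpha_N-\eta_N\sqrt{\alpha_N\gamma_N}\ge(1-\eta_N^2/3)\alpha_N$. The same inequality for $|\mathrm{Im}\,z_N|$ follows.

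In both cases $r_{N-1}\ge0$, and induction toward the resonator gives $|\mathrm{Im}\,z_N|\le2r_0/\prod_jg_j$. In the first cell we may use $\alpha_1$ in place of $r_0$, because $\eta_1^2/4\le1/g_1$. Thus $P\le\Omega\alpha_1/\prod_jg_j$, which is equation (\ref{eq:Q}). The argument is a dynamic counterpart of the energy proofs of Saint-Venant's principle\cite{Toupin}.

\subsection{Rigid beads}
Let $J$ be the $6\times6$ inertia matrix of a bead, and $k_1,k_2$ the stiffness matrices of its half-necks. All motions are referred to the centre of the bead. The hypothesis of equation (\ref{eq:g}) reads $k_i\le\Omega^2J/\xi$. Therefore $L=\Omega^2J-k_1-k_2\ge(\xi-2)k_i$. Eliminating the motion of the bead gives
\begin{equation*}
A=k_1+X_1,\quad C=k_2+X_2,\quad B=k_2L^{-1}k_1,
\end{equation*}
where $X_i=k_iL^{-1}k_i\le k_i/(\xi-2)$. Thus $X_1\le A/(\xi-1)$ and $X_2\le C/(\xi-1)$. The Cauchy--Schwarz inequality $|\langle v,Bu\rangle|^2\le\langle u,X_1u\rangle\langle v,X_2v\rangle$ then gives $\eta\le1/(\xi-1)$. The same value holds for several spokes in parallel, which proves equation (\ref{eq:g}). Also $A\le k_1(\xi-1)/(\xi-2)$. For radial motion of a ring on four spokes with axial half-neck stiffness $k$, this gives $p\le4k(\xi-1)/[(\xi-2)M\Omega^2]$.

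A square half-neck of side $d$ and length $l$ has $k=Ed^2/l$. In each bending plane, the sum of the two squared eigenfrequencies is the trace of $J^{-1}k_i$ in that plane. Relative to the squared axial frequency it equals $(d/l)^2[1+(\ell^2+l^2/12)/r_\mathrm{g}^2]$. Here $\ell$ is the distance from the centre of the bead to the middle of the half-neck, and $r_\mathrm{g}$ is the bead's radius of gyration. In the example this ratio is 0.031 out of plane and 0.013 in plane. The corresponding ratio for torsion is about $10^{-4}$. The axial frequency therefore sets $\xi$, and the bead mass $1.11\times10^{-13}$ kg gives $\xi=6.43$. The lowest mode neglected by this model is the cantilever mode of a half-neck, at $2.8\,\Omega$. It belongs to the bending channels, where the margin in $\xi$ is thirtyfold.

\end{document}
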